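# Blandford-Znajek power of non-Kerr black holes without a perturbative ansatz

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jets can test the Kerr metric only if the spacetime and the magnetic flux determine their power. Existing analytic formulas assume that the magnetosphere is a perturbation of the static monopole, and they carry no error estimate. We remove this assumption. For a broad class of slowly rotating black holes, including those of Kerr and Johannsen, we prove that every regular force-free split-monopole magnetosphere has the same power through fourth order in the horizon angular velocity. We give the fourth-order term as a quadrature and bound the remainder. We also bound the power by the flux at finite spin, up to $a_*=0.7$ in the Kerr case.

## I. Introduction

Many accreting black holes launch relativistic jets. In the Blandford-Znajek (BZ) mechanism [1], a force-free magnetosphere feeds the jet with the rotational energy of the hole. The reported correlation between spin and the power of transient jets [2] suggests using this power to probe the metric.

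Pei et al. [3] studied this possibility in the Johannsen metric [4]. They wrote $P_{\rm BZ}=k\Omega_{\rm H}^2+O(\Omega_{\rm H}^4)$ and left $k$ undetermined for three of the four deformation parameters. Leading-order calculations were extended in Ref. [5]. Dong et al. [6] reached fourth order in quadratic gravity. They argued that the leading term is universal, but noted that their argument is not a proof. Camilloni and Rezzolla [7] reached sixth order in a parametrized family and found the same universality. For Kerr, the series has been taken to fourth order [8], questioned [9], and then justified formally and extended by matched asymptotics [10,11].

These expansions start from a field close to the static monopole. The stream equation, however, is nonlinear, contains two unknown functions, and degenerates on two light surfaces. It might therefore have other solutions with a different power. Uniqueness is expected [10,12], but we know of no proof, even for Kerr.

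Here we prove that all regular solutions have the same power through fourth order (Theorem 1), and we obtain a bound at finite spin (Theorem 2). The method uses multiplier identities, which are familiar from force-free virial theorems [13], and a red-shift weight of the kind introduced in Ref. [14]. It also uses the convexity of the magnetic energy as a function of the field-line positions, which is analogous to displacement convexity [15].

## II. Blandford-Znajek mechanism in a general metric

Force-free electrodynamics is conformally invariant. Up to a conformal factor, we write a circular, reflection-symmetric black hole metric as
$$ds^2=V(x)\left(-e^{2n}dt^2+e^{2p}dx^2\right)+e^{2q}d\theta^2+s^2(d\phi-\omega\,dt)^2. \tag{1}$$
Here $s=\sin\theta$, the functions $n,p,q,\omega$ depend on $(x,\theta)$, and the horizon is at $x=-\infty$. We set
$$\mu=\cos\theta,\qquad y=1-\mu,\qquad v=\ln\tan(\theta/2),\qquad dv=dy/s^2 .$$
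Angular integrals cover the northern hemisphere at fixed $x$. We write $\|F\|=\sup|F|+\sup|\partial_yF|$.

Consider a family of metrics labelled by $\varepsilon=\Omega_{\rm H}>0$, in units of a fixed length. The constants implied by $\lesssim$, $\asymp$ and $O$ are independent of $\varepsilon$ and of the magnetosphere. We assume two properties.

**(M1) There is one photon sphere.** We have $V'\asymp V$ for $x\le-1$; $V\asymp1$ and $-V'\asymp x$ for $|x|\le1$; and $-V'\asymp x^{-3}$ for $x\ge1$. At large $x$, both $x^2V$ and $-x^3V'/2$ equal $1+O(x^{-1/2})$.

**(M2) The rotation is slow.** Let $\nu=V$ for $x\le1$ and $\nu=x^{-3}$ for $x>1$. Then $\|\partial_x(n,p,q)\|\lesssim\varepsilon^2\nu$ and $\|\partial_x\omega\|\lesssim\varepsilon\nu$. All four functions vanish at infinity. On the horizon, $\omega=\varepsilon$ and $n=p$. The latter is the zeroth law, with $x$ suitably normalized.

The static limit need not be close to Schwarzschild.

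A stationary, axisymmetric force-free field is described by a flux function $\psi$, an angular velocity $\Omega(\psi)$, and a current $I(\psi)$. The stream equation [16] is the Euler-Lagrange equation of $\iint\mathcal L\,dv\,dx$, where
$$\mathcal L=\mathcal A\psi_x^2+\mathcal B\psi_v^2/s^2-\mathcal CI^2. \tag{2}$$
With $\delta=\Omega-\omega$, the coefficients are
$$\mathcal A=e^{n-p+q}-e^{-n-p+q}\frac{\delta^2s^2}{V},\qquad \mathcal B=e^{n+p-q}V-e^{-n+p-q}\delta^2s^2,\qquad \mathcal C=e^{-n+p+q}.$$
Derivatives of $\mathcal L,\mathcal A,\mathcal B$ with respect to coordinates are taken at fixed field values. In Heaviside-Lorentz units, the power is
$$P_{\rm BZ}=4\pi\int\Omega I\,d\psi . \tag{3}$$

We call a solution a *regular split monopole* if it satisfies the following conditions.

1. $\psi$ is $C^2$ in $(r,\mu)$ up to the horizon, axis and equator, and $\Omega,I$ are $C^1$. Here $r$ is a radial coordinate regular on the horizon, where $dr/dx\asymp V$.
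2. $\psi$ is constant on the axis and on the equator, and the radial field $B=\psi_y$ is positive.
3. The Znajek condition $I=(\Omega_{\rm H}-\Omega)e^{-q_{\rm H}}\psi_v$ holds on the horizon, where $q=q_{\rm H}$.
4. No radiation comes in: $\int[\psi_x^2+(I-\Omega\psi_v)^2]dv\to0$ as $x\to\infty$.

We assume no bound on the field and no relation between solutions at different spins.

Where $I\Omega<0$, we have $(I-\Omega\psi_v)^2\ge4|I\Omega|\psi_v$. Condition 4 therefore forces $I\Omega\ge0$, and condition 3 then gives $0\le\Omega\le\Omega_{\rm H}$.

The tensor $T^a_b=\psi_b\,\partial\mathcal L/\partial\psi_a-\delta^a_b\mathcal L$ obeys $\partial_aT^a_b=-\partial_b\mathcal L$. Its radial component gives
$$H'=-\int\partial_x\mathcal L\,dv,\qquad H=\int\left(\mathcal A\psi_x^2-\mathcal B\psi_v^2/s^2+\mathcal CI^2\right)dv . \tag{4}$$
Let $X$ have compact support in $x$, vanish on the equator, and be $O(|v|)$ at the axis. The angular component gives
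$$\iint\left(T^x_v\,\partial_xX+T^v_v\,\partial_vX-X\partial_v\mathcal L\right)dv\,dx=0, \tag{5}$$
where $T^x_v=2\mathcal A\psi_x\psi_v$ and $T^v_v=\mathcal B\psi_v^2/s^2-\mathcal A\psi_x^2+\mathcal CI^2$. Neither identity contains $\Omega'$ or $I'$, and neither is singular on the light surfaces.

Let $G$ be the solution of $G''=6VG$ with $G(+\infty)=0$ and $G'(-\infty)=-1$. By (M1), it is $O(1+|x|)$ for $x\le1$, while $G=O(x^{-2})$ and $G'=O(x^{-3})$ for $x\ge1$. Define
$$U(x)=\int_0^1(3\mu^2-1)\left[V(n+p-q)+s^2\omega(\Omega_{\rm H}-\omega)\right]d\mu . \tag{6}$$

**Theorem 1.** *Assume (M1) and (M2). For sufficiently small $\Omega_{\rm H}$, every regular split monopole with flux $\Phi$ per hemisphere satisfies*
$$P_{\rm BZ}=\frac{\Phi^2\Omega_{\rm H}^2}{6\pi}\left[1+\Xi+O(\Omega_{\rm H}^{12/5})\right],\qquad \Xi=-\frac32\int_0^1s^2q_{\rm H}\,d\mu+6\int_{-\infty}^{\infty} GU\,dx . \tag{7}$$
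*Here $\Xi=O(\Omega_{\rm H}^2)$. The spin threshold and the error constant depend only on the constants in (M1) and (M2).*

## III. Rigidity of the jet power

We prove Theorem 1 by constructing a quantity $\Psi(x)$ that measures the departure from the monopole. Radial force balance bounds it from below, and transverse force balance bounds it from above.

### A. Distance from the monopole

Rescale $\psi$ and add a constant so that $\psi=1$ on the equator and $\psi=\sigma:=\varepsilon^{12}$ on the axis. A subscript $0$ means evaluation at the monopole position $y=\psi$, so that $s_0^2=\psi(2-\psi)$. Put
$$\chi=\psi-y,\qquad \eta=v_0-v,\qquad \rho=\psi_v/s_0^2,\qquad h=sB/s_0 .$$
Then $\sinh\eta=\chi/(ss_0)$, and $ss_0|\eta|\le|\chi|\le|\eta|$. The offset $\sigma$ ensures that $s^2|\eta|\lesssim|\ln\varepsilon|$.

We use the following measures of distance:
$$\begin{gathered}
Y_B=\int(B-1)^2dy,\qquad Y_E=V^{-2}\!\int e^{-n-p+q}\delta^2s^2\psi_x^2\,dv,\qquad Y=Y_B+Y_E,\\
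D=\int(|B-1|+|\chi|)\,d\psi,\qquad \mathcal N=\int s_0^2\eta^2d\psi,\\
\mathcal R=\int R\,d\psi,\qquad R=h^2+1-2B+2\mu\eta B .
\end{gathered} \tag{8}$$

**Lemma 1.** *We have $R\gtrsim(sh-s_0)^2+|\chi||h-1|$, and*
$$Y_B-\sigma\le D\lesssim\min\left(Y^{1/2}+Y,\ \mathcal R^{1/2}+\mathcal R\right), \tag{9}$$
$$|\chi|\le\sigma+sY^{1/2},\qquad \mathcal N\le0.6\,Y+O(\varepsilon^4). \tag{10}$$

*Proof.* Let $\lambda=h/B=s/s_0=\cosh\eta-\mu\sinh\eta$ and $\bar\eta=\min(1,|\eta|)$. Then
$$R=(h-1)^2+2Bd,\qquad d=\cosh\eta-1-\mu(\sinh\eta-\eta).$$
For $\eta\ge0$, we have $d\ge e^{-\eta}-1+\eta$ and $\lambda\le1$. For $\eta\le0$, we have $d\ge\cosh\eta-1$ and $\lambda\le e^{|\eta|}$. Since $h+(h-1)^2\ge3/4$, it follows that
$$R\gtrsim(h-1)^2+(1+B+h)\bar\eta^2 .$$
The first claim follows because $|\chi|\le\bar\eta$ and $|s-s_0|\le\bar\eta$.

Next, $|B-h|\le(B+h)\bar\eta$. This is $O(R)$ if $\bar\eta\ge1/4$. Otherwise it is $O(h\bar\eta)=O(R^{1/2})$. Hence $D\lesssim\mathcal R^{1/2}+\mathcal R$.

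The function $\chi-\sigma\mu$ vanishes at $y=0,1$, and its derivative has squared $L^2$ norm $Y_B-\sigma^2$. Therefore
$$|\chi-\sigma\mu|^2\le y(1-y)Y_B\le s^2Y_B/2 .$$
Together with $d\psi=B\,dy$ and $\int(B-1)d\psi=Y_B-\sigma$, this gives the remaining bounds on $D$ and $\chi$.

For $y\ge\sigma$, we have $s_0|\eta|\le|\chi|/s\le\sqrt\sigma+\sqrt{Y_B/2}$. For $y<\sigma$, we have $0<\eta<|v|$. By Cauchy-Schwarz, this region contributes $O(\sigma^{1/3})(1+Y)$ to $\mathcal N$. ∎

We will also use, for any $F(y,\psi)$,
$$\left|\int(FB-F_0)\,d\psi\right|\le\|F\|D. \tag{11}$$

### B. Radial force balance

Define
$$\Psi(x)=-H-\int\left(\mathcal B_0-\mathcal C_0I^2/s_0^2\right)d\psi . \tag{12}$$
The defects in the two boundary conditions are
$$Z_-=e^{q_{\rm H}/2}I-e^{-q_{\rm H}/2}(\varepsilon-\Omega)\psi_v,\qquad Z_+=I-\Omega\psi_v .$$
Let $Z_{\pm,0}$ be their values at $y=\psi$, $\psi_v=s_0^2$. Using the minus sign for $x\le0$ and the plus sign for $x\ge0$, put
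$$\Psi_\pm=\int \frac{Z_{\pm,0}^2}{s_0^2}\,d\psi,\qquad \Theta=\int(\psi_x^2+Z_\pm^2)\,dv,\qquad \Gamma=\Psi-\Psi_\pm,\qquad K=D+\Psi_\pm+\varepsilon^2 .$$
The numbers $\Psi_\pm$ are independent of $x$. Note that
$$\int I^2dv+\int I^2s_0^{-2}d\psi\lesssim\Theta+K .$$

We claim that
$$\begin{aligned}
\Gamma&=VY-\Theta+e_1, & |e_1|&\lesssim\varepsilon^2(VK+\Theta),\\
\Gamma'&=V'Y+e_2, & |e_2|&\lesssim\nu\left[\varepsilon^2(K+\Theta)+\varepsilon(Y_E\Theta)^{1/2}\right].
\end{aligned} \tag{13}$$

For the first line, replace $\mathcal B-V$ and $\mathcal C$ in Eq. (12) by their limits at $x=\pm\infty$. The differences have norm $O(\varepsilon^2V)$, so Eq. (11) and the bound on the current control them. Now complete the squares $Z_\pm^2$ and $Z_{\pm,0}^2$. The cross terms cancel: both equal $2\int\Omega I\,d\psi$ for the plus sign, and both equal $2\int(\varepsilon-\Omega)I\,d\psi$ for the minus sign. Finally, $\int\mathcal A\psi_x^2dv=-VY_E+[1+O(\varepsilon^2)]\int\psi_x^2dv$.

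For the second line, use Eqs. (4) and (11) with
$$\|\partial_x\mathcal B-V'\|+\|\partial_x\mathcal C\|\lesssim\varepsilon^2\nu .$$
In $\partial_x\mathcal A$, differentiating $1/V$ produces $V'Y_E$. The other terms are bounded by $\varepsilon^2\nu+\varepsilon\nu|\delta|s^2/V$.

Let $\mathcal E=\varepsilon^4+\varepsilon^2\int_{-1}^1D\,dx$.

**Lemma 2.** *There is a constant $C$ such that, for small $\varepsilon$,*
$$\hat\Psi:=\Psi+CV\mathcal E\ \ge\ \tfrac12\Psi_\pm+0.9\int_{\pm\infty}^xV'Y\,dx'\ \ge\ 0, \tag{14}$$
$$\Theta\lesssim V\left(Y+\mathcal E+\varepsilon^2\Psi_\pm\right). \tag{15}$$
*For fixed $\gamma\in[1/2,1)$ and small $\varepsilon$,*
$$\int_{-\infty}^{-2}V^{-\gamma}\left[(1-\gamma)VY+\Theta\right]dx\le C'\int_{-2}^{-1}\hat\Psi\,dx+C_\gamma\left(\varepsilon^4+\varepsilon^2\Psi_-\right), \tag{16}$$
*where $C'$ is independent of $\gamma$.*

*Proof.* Conditions 1 and 3 give $\Gamma=O(V)$ at the horizon, with a constant that may depend on the solution. Condition 4 and Eq. (13) give $\liminf_{x\to\infty}\Gamma\ge0$. The first line of Eq. (13) also implies
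$$\Theta\le2(VY-\Gamma)+O(\varepsilon^2VK).$$

We use this to eliminate $\Theta$ from $e_2$. For $|x|\ge1$, we have $\nu\asymp|V'|$, and Young's inequality with Eq. (9) gives
$$|e_2|\le0.05|V'|Y+O(\nu)(\varepsilon^4+\varepsilon^2\Psi_\pm)-c\,\varepsilon^2\nu\Gamma,$$
where $c$ is a constant. For $|x|\le1$, we have $Y_E\lesssim\varepsilon^2\Theta$, and hence $|e_2|\le O(\varepsilon^2K)-c'\varepsilon^2\Gamma$.

Integrate $\Gamma'=V'Y+e_2$ from each end toward $x=0$. The terms proportional to $\Gamma$ produce an integrating factor $1+O(\varepsilon^2)$. Since $|\int_{\pm\infty}^x\nu\,dx'|\lesssim V$, we obtain
$$\Gamma\ge0.9\int_{\pm\infty}^xV'Y\,dx'-O(V)(\mathcal E+\varepsilon^2\Psi_\pm).$$
This proves Eqs. (14) and (15).

For $x\le-1$, Eq. (13) gives
$$(V^{-\gamma}\Gamma)'=V^{-\gamma-1}V'\left[(1-\gamma)VY+\gamma\Theta-\gamma e_1\right]+V^{-\gamma}e_2 .$$
By Young's inequality, half of the positive terms absorb the errors, up to $C_\gamma V^{1-\gamma}(\varepsilon^4+\varepsilon^2\Psi_-)$. Integrate from the horizon, where $V^{-\gamma}\Gamma\to0$. Averaging the upper endpoint over $[-2,-1]$ gives Eq. (16). ∎

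### C. Transverse force balance

We apply Eq. (5) with $X=\hat w\eta$, where $\hat w=w(x)/\mathcal C$. This displacement moves each field line toward its monopole position. Let $L=\varepsilon^{-1/2}$ and
$$\sqrt w=\begin{cases}2+x/\ell,&-2\ell\le x\le-\ell,\\ 1,&-\ell\le x\le L,\\ (4\sqrt{L/x}-1)/3,&L\le x\le16L,\end{cases}$$
with $w=0$ elsewhere. We fix $\ell\ge2$ below, independently of $\varepsilon$. In this subsection, $O$-terms may depend on $\ell$.

On the support of $w$, we have $\varepsilon^2/V=O(\varepsilon)$. In the norm $\|\cdot\|$,
$$\mathcal A=1+O(\varepsilon),\qquad \mathcal B=V-\Omega^2s^2+O(\varepsilon^2V),\qquad \mathcal C=1+O(\varepsilon^2V).$$
Using $\partial_v\eta=\rho-1$ and $\partial_x\eta=\psi_x/s_0^2$, we split the angular integral in Eq. (5) into three groups.

*Current.* These terms give exactly $w\int I^2(s_0^{-2}d\psi-dv)$.

*Bending.* These terms give
$$\int\left[\hat w\mathcal A(1+\rho)\psi_x^2-\eta\psi_x^2\,\partial_v(\hat w\mathcal A)+2\mathcal A\eta\psi_x\psi_v\,\partial_x\hat w\right]dv
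\ \ge\ -\left[1.1\frac{w'^2}{w}+O(\varepsilon^4V)w\right]\mathcal N. \tag{17}$$
Indeed, the second term is $O(\varepsilon\ln\varepsilon)w\psi_x^2$ and is absorbed by the $1$ in $1+\rho$. We complete the square between the third term and the $\rho$ term, using $\psi_v^2dv/\rho=s_0^2d\psi$.

*Radial field.* Since $B(\rho-1+2\mu\eta)=R+B-1$, these terms give
$$\int\left[\hat w\mathcal B(R+B-1)+\eta s^2B(\mathcal B\hat w_y-\hat w\mathcal B_y)\right]d\psi .$$
We have $|\eta|s^2B\le|\chi|h\lesssim|\chi|+R$. The expression therefore equals
$$w\int\left\{V(R+B-1)-\Omega^2\left[(sh-s_0)^2+s^2B-s_0^2\right]\right\}d\psi+O(\varepsilon^2wV)(D+\mathcal R). \tag{18}$$
By Lemma 1, $\Omega^2(sh-s_0)^2=O(\varepsilon)VR$.

On the other hand, Eq. (12) reads
$$\Psi=\int\left[V(B-1)-\Omega^2(s^2B-s_0^2)\right]d\psi+\int I^2(s_0^{-2}d\psi-dv)-\int\mathcal A\psi_x^2dv+O(\varepsilon^2V)(K+\Theta).$$
The current and radial-field groups thus sum to at least
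$$w\left[\Psi+0.9V\mathcal R-O(\varepsilon^2V)(K+\Theta)\right].$$

On the support of $w$, we have $VY_E=O(\varepsilon)\Theta$, so Eq. (15) gives $\Theta=O(K+\mathcal E)$. Also, $\int V\,dx\lesssim1$. By Eq. (9), for any $\tau>0$,
$$\mathcal E+\varepsilon^2\int wVD\,dx\le\tau\int wV\mathcal R\,dx+C_\tau\varepsilon^4 .$$
Finally, $\Psi_\pm\lesssim\int w\hat\Psi\,dx$ by Eq. (14). Combining these estimates with Eqs. (5), (10) and (17), we find
$$[1-O(\varepsilon^2)]\int w\hat\Psi\,dx+\frac12\int wV\mathcal R\,dx\le\frac23\int\frac{w'^2}{w}Y\,dx+O(\varepsilon^4). \tag{19}$$

It remains to absorb the two cutoff regions.

On $[L,16L]$, we have $\frac23w'^2/w=\frac{32}{27}Lx^{-3}$. Integrating Eq. (14) over $0\le x\le L$ gives
$$\int w\hat\Psi\,dx\ge1.7\int_L^{16L}Lx^{-3}Y\,dx .$$
The outer region therefore costs at most $0.7\int w\hat\Psi\,dx$.

On $[-2\ell,-\ell]$, we have $w'^2/w=4/\ell^2$, and $V^{1/\ell}$ is bounded below independently of $\ell$. Equation (16) with $\gamma=1-1/\ell$ bounds the cost by
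$$(C/\ell)\int w\hat\Psi\,dx+O(\varepsilon^4+\varepsilon^2\Psi_-),$$
with $C$ independent of $\ell$. We choose $\ell$ so that $C/\ell\le0.1$.

Every integral in Eq. (19) is finite for a regular solution. We conclude that
$$\int w\left(\hat\Psi+V\mathcal R\right)dx\lesssim\varepsilon^4 . \tag{20}$$
No smallness of the field was used to obtain this estimate.

### D. Evaluation of the power

Equation (20) and Lemma 2 give $\mathcal E\lesssim\varepsilon^4$, $\Psi_-\lesssim\varepsilon^4$, and $\Psi_+\lesssim\varepsilon^4/L=\varepsilon^{9/2}$. They also give $\Theta\lesssim V(Y+\varepsilon^4)$ and
$$\int_{-\infty}^{-2}\left(V^{1/4}Y+V^{-3/4}\Theta\right)dx+\int_{-2}^2(x^2Y+\mathcal R)\,dx+\int_2^LVY\,dx\lesssim\varepsilon^4 . \tag{21}$$

Near the photon sphere, split the integral of $Y$ at $|x|=b$. Equations (9) and (21) bound it by $O(b^{1/2}\varepsilon^2+\varepsilon^4b^{-2})$. Taking $b=\varepsilon^{4/5}$, we obtain
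$$\int_{-2}^2Y\,dx\lesssim\varepsilon^{12/5},\qquad \int_{-2}^2D\,dx\lesssim\varepsilon^2 . \tag{22}$$

By Eq. (21), we can choose two radii with the following properties:

- $x_a<0$, with $V\asymp\varepsilon^4$, $Y\lesssim\varepsilon^3$ and $\Theta\lesssim\varepsilon^7$. Moreover, $|x_a|\lesssim|\ln\varepsilon|$ and $\int_{x_a}^{-2}Y\,dx\lesssim\varepsilon^3$.
- $x_b\in[L/2,L]$, with $Y\lesssim\varepsilon^{7/2}$.

*Angular velocity.* Let $u=2\Omega-\varepsilon$, and let $\mathcal U=\int u^2\psi_v\,d\psi$ at $x_a$. We have
$$u\psi_v=\Omega(\psi_v-s_0^2)-Z_{+,0}+e^{-q_{\rm H}/2}Z_-+O(\varepsilon^3)\psi_v .$$
Since $|\psi_v-s_0^2|\le s^2|B-1|+2|\chi|$, Eq. (10) gives
$$\int|u||\psi_v-s_0^2|\,d\psi\lesssim(\mathcal UY)^{1/2}+\varepsilon\sigma .$$
Multiply the identity for $u\psi_v$ by $u$, integrate over $\psi$, and apply Cauchy-Schwarz. This yields
$$\mathcal U+\int u^2s_0^2\,d\psi\lesssim\varepsilon^2Y(x_a)+\Psi_++\Theta(x_a)+\varepsilon^6\lesssim\varepsilon^{9/2}. \tag{23}$$
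Thus $\Omega\simeq\Omega_{\rm H}/2$ holds for every solution, in this mean-square sense.

Now evaluate Eq. (3) at $x_a$. Substitute $I=(\varepsilon-\Omega)e^{-q_{\rm H}}\psi_v+e^{-q_{\rm H}/2}Z_-$ and $\Omega(\varepsilon-\Omega)=(\varepsilon^2-u^2)/4$. With $m(x)=\int\mu\chi\,dy$, we find
$$\frac{P_{\rm BZ}}{4\pi}=\frac{\varepsilon^2}{4}\int e^{-q_{\rm H}}s^2B^2dy+O(\varepsilon^{9/2})
=\frac{\varepsilon^2}{4}\left[\frac23-\int s^2q_{\rm H}\,dy-4m(x_a)\right]+O(\varepsilon^{9/2}). \tag{24}$$

*The moment $m$.* Let $\Pi=\int\mu T^x_v\,dv$. Angular force balance gives the exact relation
$$\Pi'=\int\left\{B^2\left[(3\mu^2-1)\mathcal B-\mu s^2\mathcal B_y\right]-I^2(\mathcal C-\mu\mathcal C_y)+\psi_x^2(\mathcal A-\mu\mathcal A_y)\right\}dy . \tag{25}$$
The last term is $O(\Theta+VY)$.

Put $Z=I-\varepsilon\psi_v/2$. Comparing $Z$ with $Z_\pm$ and with $Z_{+,0}$, and using Eq. (23), we get
$$\int Z^2dv\lesssim\Theta+\varepsilon^2D+\varepsilon^{9/2},\qquad \int(|Z|+|u|\psi_v)\,d\psi\lesssim\varepsilon^{9/4}+\varepsilon D .$$
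We may therefore replace $I$ by $\varepsilon\psi_v/2$ and $\Omega$ by $\varepsilon/2$ in Eq. (25), at a cost $O(\Theta+\varepsilon^2D+\varepsilon^{13/4})$.

The leading term is $V\int(3\mu^2-1)B^2dy=12Vm+O(VY+\sigma)$. In the terms of order $\varepsilon^2$, Eq. (11) allows us to set $B=1$. Integrating the $y$-derivatives by parts, we obtain
$$\Pi'=12Vm+2U+O\left(VY+\Theta+\varepsilon^2D+\varepsilon^{13/4}\right). \tag{26}$$
Also, $\Pi-2m'=2\int\mu\psi_x(\mathcal AB-1)\,dy$, so
$$|\Pi-2m'|\lesssim\Theta^{1/2}(Y^{1/2}+\varepsilon^2)+\varepsilon Y_E^{1/2}(1+Y^{1/2}). \tag{27}$$

We integrate the identity
$$(G\Pi-2G'm)'=G(\Pi'-12Vm)+G'(\Pi-2m')$$
from $x_a$ to $x_b$. By Eqs. (21) and (22), the errors from Eqs. (26) and (27) contribute:

- $O(\varepsilon^{5/2}|\ln\varepsilon|)$ on $[x_a,-2]$;
- $O(\varepsilon^{12/5})$ on $[-2,2]$, where we use $Y_E\lesssim\varepsilon^2\Theta$;
- $O(\varepsilon^3)$ on $[2,x_b]$.

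The quantity $G\Pi-2G'm$ is $O(\varepsilon^{13/4})$ at $x_b$, and it equals $2m(x_a)+O(\varepsilon^{5/2}|\ln\varepsilon|)$ at $x_a$. Since $U=O(\varepsilon^2V)$, the omitted tails of $\int GU\,dx$ are $O(\varepsilon^{7/2})$. Hence
$$m(x_a)=-\int_{-\infty}^\infty GU\,dx+O(\varepsilon^{12/5}).$$
Substitution in Eq. (24), with $\Phi=2\pi(1-\sigma)$, proves Theorem 1. ∎

## IV. Blandford-Znajek mechanism in the Johannsen metric

We set $M=1$ and use the functions of Refs. [3,4]:
$$A_1=1+\alpha_{13}/r^3,\qquad A_2=1+\alpha_{22}/r^2,\qquad A_5=1+\alpha_{52}/r^2,\qquad \Delta=r^2-2r+a^2 .$$
The fourth parameter, $\epsilon_3$, enters only through a conformal factor. It therefore has no effect on the magnetosphere at any spin.

With $W=(r^2+a^2)A_1$, define
$$V=\frac{\Delta}{W^2},\qquad dx=\frac{W\,dr}{\Delta\sqrt{A_5}},\qquad \varpi=\frac{aA_2}{W},\qquad g_1=1-a\varpi s^2,\qquad g_2=1-a^2Vs^2 .$$
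The metric takes the form (1), with
$$e^n=g_1/g_2,\qquad e^p=e^q=g_1/\sqrt{g_2},\qquad \omega=(\varpi-aV)/g_2 . \tag{28}$$

### A. Slow rotation

We assume the regularity conditions $\alpha_{13}>-8$, $\epsilon_3>-8$ and $\alpha_{52}>-4$. We also take $\alpha_{22}\ne-4$, so that $|\Omega_{\rm H}|\asymp|a|$.

At $a=0$, the critical points of $V$ solve $\alpha_{13}=r^3(r-3)/(2r-3)$. The right side equals $-8$ at $r=2$, and its derivative
$$\frac{3r^2(2r^2-8r+9)}{(2r-3)^2}$$
is positive. There is thus exactly one maximum, and it is nondegenerate. Conditions (M1) and (M2) hold for small $a$.

Inserting Eq. (28) in Eqs. (6) and (7), we find
$$\Xi=\frac45a\Omega_{\rm H}-\frac85\int G\,(\varpi-aV)(\Omega_{\rm H}-\varpi)\,dx+O(a^4). \tag{29}$$

For $\alpha_{13}=\alpha_{52}=0$, we may evaluate $G$ in the Schwarzschild limit:
$$G=-r^2\left(r-\tfrac32\right)\ln\left(1-\tfrac2r\right)-2r^2+r+\tfrac13=\sum_{k\ge2}\left(\frac{8}{k+3}-\frac6{k+2}\right)\left(\frac2r\right)^k .$$
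Termwise integration gives $\int_2^\infty Gr^{-j}dr$ for $j=3,\dots,7$ as
$$\frac{61-6\pi^2}{24},\qquad \frac{3\pi^2-29}{18},\qquad \frac1{64},\qquad \frac7{960},\qquad \frac{79}{23040}.$$
The integral in Eq. (29) is
$$a^2\int_2^\infty G\,(r+2)\left(\frac2{r^3}+\frac{\alpha_{22}}{r^4}\right)\left(\frac1{4r}+\alpha_{22}\frac{r^2+4}{16r^3}\right)dr .$$
It follows that
$$\Xi=a_*^2\left[\frac{67-6\pi^2}{90}-\frac{150\pi^2-1429}{1800}\,\alpha_{22}-\frac{480\pi^2-4387}{28800}\,\alpha_{22}^2\right]+O(a_*^4). \tag{30}$$
At $\alpha_{22}=0$, this reproduces the formal Kerr coefficient $\frac{8}{45}(67-6\pi^2)M^2\Omega_{\rm H}^2$ [7,8]. This is an independent check of Eq. (7).

### B. Finite spin

The identities (4) and (5) also give a bound when $a$ is not small.

**Theorem 2.** *Consider a nonextremal Johannsen black hole with $a>0$, $\Omega_{\rm H}>0$ and $0\le a\varpi<1$. Suppose that $\partial_t+\Omega\partial_\phi$ is timelike on a sphere $r=r_1$ for all $0\le\Omega\le\Omega_{\rm H}$. Suppose also that, for $r_{\rm H}<r\le r_1$,*
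$$\frac{V'}{2V}\ge j:=\frac{a|\varpi'|}{1-a\varpi}+\frac{|\varpi'|}{(1-a\Omega_{\rm H})\sqrt V}, \tag{31}$$
*where primes denote $d/dx$. Then every regular split monopole satisfies $P_{\rm BZ}\le C\Omega_{\rm H}\Phi^2$, with $C$ depending only on the metric.*

*For Kerr black holes with $0<a_*\le0.7$, one has $P_{\rm BZ}\le C\Omega_{\rm H}^2\Phi^2$ with an absolute constant $C$.*

*Proof.* Normalize $\psi$ to $[0,1]$ and let $J=\int I\,d\psi$. With $g_0=1-a\Omega s^2$, we have $\mathcal L=b_\theta^2+b_r^2-e_\theta^2-e_r^2-b_\phi^2$, where
$$b_\theta^2=\frac{g_0^2\psi_x^2}{g_1},\quad b_r^2=\frac{g_0^2V\psi_v^2}{g_1s^2},\quad e_\theta^2=\frac{(\Omega-\varpi)^2\psi_v^2}{g_1},\quad e_r^2=\frac{(\Omega-\varpi)^2s^2\psi_x^2}{g_1V},\quad b_\phi^2=g_1I^2 .$$
The integrand of $H$ is $b_\theta^2+e_\theta^2+b_\phi^2-b_r^2-e_r^2$.

Differentiating $g_1$ changes each square at a relative rate bounded by the first term of $j$. Differentiating $\Omega-\varpi$ gives at most the second term of $j$ times $2|e_\theta b_r|+2|e_rb_\theta|$. Hence
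$$\partial_x\mathcal L\ge(V'/V-j)(b_r^2+e_r^2)-j(b_\theta^2+e_\theta^2+b_\phi^2).$$
By Eqs. (4) and (31), $H'\le jH$. The function $j$ is integrable at the horizon, where $H=2\int(\Omega_{\rm H}-\Omega)I\,d\psi$. Thus $H\le CJ$ for $r\le r_1$.

On a thin shell just inside $r_1$, both $\mathcal A$ and $\mathcal B$ have positive lower bounds. Put $Q_1=\int(\psi_x^2+I^2)dv$ and $Q_2=\int B^2dy$. On the shell, $Q_1\lesssim J+Q_2$ and $J\le(Q_1Q_2)^{1/2}$. Therefore $Q_1+J\lesssim Q_2$.

Apply Eq. (5) with $X=\zeta(x)^6\varphi$, where $\varphi=\psi-1-v$ and $\zeta$ is a smooth cutoff supported in the shell. The derivatives of $\psi$ in $X$ produce the positive term
$$\psi_v\left(\mathcal B\psi_v^2/s^2+\mathcal A\psi_x^2+\mathcal CI^2\right).$$
The term $-\varphi\,\partial_v\mathcal L$ contains $2\mu\varphi\mathcal B\psi_v^2/s^2$. Because $s^2|\varphi|$ is bounded, all other terms without $\zeta'$ are controlled by $Q_1+Q_2$. Applying Young's inequality to the term with $\zeta'$, we obtain
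$$\iint\zeta^6\left(s^2B^3+\mu|v|B^2\right)dy\,dx\lesssim\iint\left(\zeta^6+\zeta^4s^2\varphi^2\right)B^2\,dy\,dx .$$
For any $\tau>0$,
$$B^2\le\tau\left(s^2B^3+\mu|v|B^2\right)+C_\tau,\qquad \zeta^4\varphi^2B^2\le\tau\zeta^6B^3+C_\tau\varphi^6 .$$
Since $\int s^2\varphi^6dy\lesssim1$, we conclude that $\int\zeta^6Q_2\,dx\lesssim1$. Hence $J\lesssim1$, and $P_{\rm BZ}\le4\pi\Omega_{\rm H}J$ gives the first claim.

For Kerr, take $r_1$ slightly above $2$. The vector $\partial_t$ is timelike there. The vector $\partial_t+\Omega_{\rm H}\partial_\phi$ is timelike if
$$(r_{\rm H}/2)\sqrt\Delta>\Omega_{\rm H}(r^2-r_{\rm H}^2).$$
At $r=2$, this reduces to $r_{\rm H}^2>2$, which holds for $a\le0.7$. Intermediate values of $\Omega$ follow by convexity of the light cone.

Condition (31) becomes
$$-r^3+3r^2-a^2r-a^2\ \ge\ \frac{4ar\sqrt\Delta}{r_{\rm H}}+\frac{2a^2\Delta}{r}. \tag{32}$$
The left side decreases with $a$ and the right side increases, so it suffices to check $a=0.7$. The left side is concave in $r$, with values $2.448\ldots$, $2.539\ldots$ and $2.53$ at $r=r_{\rm H}$, $1.85$ and $2$. The right side increases with $r$, with values $1.505\ldots$ at $r=1.85$ and $2.526\ldots$ at $r=2$. The inequality is therefore strict on $[r_{\rm H},2]$, and it persists slightly beyond.

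The constants are locally uniform in $a$, hence uniform on any interval $[a_0,0.7]$ with $a_0>0$. Theorem 1 covers the remaining small spins. ∎

## V. Comparison with observations

Reference [3] fitted $P_{\rm BZ}=k\Omega_{\rm H}^2$ to six black hole binaries, with unknown constants $k_{13}$, $k_{52}$ and $k_3$. For a split monopole, all three equal $\Phi^2/6\pi$, as the formal calculations [6,7] suggest. Theorem 1 shows that, at small spin, a different branch of regular solutions cannot change this value. Nor can it imitate the metric dependence of the fourth-order term.

The bracket in Eq. (30) is approximately
$$0.0865-0.0286\,\alpha_{22}-0.0122\,\alpha_{22}^2 .$$
For $|\alpha_{22}|\le2$, it lies between $-0.02$ and $0.11$. Extrapolated to $a_*=0.7$, the correction is at most about 5%. This is well below the 50% uncertainty on the jet power assumed in Ref. [3], but it approaches the 10% precision considered there for future measurements.

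Five of the six sources have central Kerr spin estimates within the range of Theorem 2.

## VI. Summary and conclusions

We have proved that, for a slowly rotating black hole, the metric and the magnetic flux determine the BZ power through fourth order in $\Omega_{\rm H}$. The result holds for every regular split-monopole magnetosphere and for every metric satisfying (M1) and (M2). It comes with a remainder bound and requires no expansion of the fields. We have also bounded the power by the flux at finite spin, including Kerr black holes with $a_*\le0.7$.

The results have three limitations. First, they constrain all regular solutions but do not prove that a solution exists or that the field itself is unique. Second, we have not evaluated the spin threshold in Theorem 1 or the constants in either theorem, so the use of Eq. (30) at observed spins is an extrapolation. Third, the exponent $12/5$ comes from the loss of control at the photon sphere in Eq. (22). Formal expansions [7,11] suggest that the true exponent is $4$, and their higher-order terms remain unproved.

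## References

[1] R. D. Blandford and R. L. Znajek, Mon. Not. R. Astron. Soc. **179**, 433 (1977).

[2] R. Narayan and J. E. McClintock, Mon. Not. R. Astron. Soc. **419**, L69 (2012).

[3] G. Pei, S. Nampalliwar, C. Bambi and M. J. Middleton, arXiv:1606.04643.

[4] T. Johannsen, Phys. Rev. D **88**, 044002 (2013).

[5] R. A. Konoplya, J. Kunz and A. Zhidenko, arXiv:2102.10649.

[6] J. Dong, N. Patiño, Y. Xie, A. Cárdenas-Avendaño, C. F. Gammie and N. Yunes, arXiv:2111.08758.

[7] F. Camilloni and L. Rezzolla, arXiv:2602.23417.

[8] K. Tanabe and S. Nagataki, arXiv:0802.0908.

[9] G. Grignani, T. Harmark and M. Orselli, arXiv:1804.05846.

[10] J. Armas, Y. Cai, G. Compère, D. Garfinkle and S. E. Gralla, arXiv:2002.01972.

[11] F. Camilloni et al., arXiv:2201.11068.

[12] I. Contopoulos, D. Kazanas and D. B. Papadopoulos, arXiv:1212.0320; J. F. Mahlmann, P. Cerdá-Durán and M. A. Aloy, arXiv:1802.00815.

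[13] S. E. Gralla and T. Jacobson, arXiv:1503.03848.

[14] M. Dafermos and I. Rodnianski, Commun. Pure Appl. Math. **62**, 859 (2009).

[15] R. J. McCann, Adv. Math. **128**, 153 (1997).

[16] S. E. Gralla and T. Jacobson, arXiv:1401.6159.
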